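# Necessary and sufficient conditions for moderate deviations of Good's coverage estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when Good's coverage estimator satisfies the Gaussian moderate deviation principle, for an arbitrary sequence of populations and an arbitrary speed. On moderate scales, the same conditions characterize the self-normalized principle. We also prove Cramér-type expansions that are uniform over all populations, and settle the case left open in the characterization of asymptotic normality by Zhang and Zhang. The results are applied to confidence intervals for the coverage.

## 1. Introduction

Draw $n$ independent observations from a population in which species $k\ge1$ has probability $p_{kn}$, and write $P_n$ and $E_n$ for probability and expectation. Let $X_k(n)$ count the observations of species $k$, and put $\delta_{kj}(n)=I\{X_k(n)=j\}$. The missing mass, the frequency counts and the estimator of Good (1953) are
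$$Q_n=\sum_kp_{kn}\delta_{k0}(n),\qquad F_j(n)=\sum_k\delta_{kj}(n),\qquad \hat Q_n=F_1(n)/n .$$
The sample coverage is $1-Q_n$. Its estimation arises in linguistics [Efron and Thisted (1976)] and genomics [Mao and Lindsay (2002)], among other fields. Set
$$x_k=np_{kn},\qquad \xi_n=n(\hat Q_n-Q_n),$$
$$b(n)=E_nF_1(n)\Big(1-\frac{E_nF_1(n)}n\Big)+2E_nF_2(n),\qquad \hat b(n)=F_1(n)\Big(1-\frac{F_1(n)}n\Big)+2F_2(n).$$
We exclude populations with a single species, so that $b(n)>0$ for $n\ge2$.

Esty (1983) gave a sufficient condition for
$$\xi_n/\sqrt{b(n)}\Longrightarrow N(0,1).\tag{1.1}$$
Zhang and Zhang (2009) worked under the hypothesis
$$\limsup_{n\to\infty}E_nF_1(n)/n<1.\tag{1.2}$$
They proved that (1.1) then holds if and only if $E_nF_1(n)+E_nF_2(n)\to\infty$ and, with $s_n^2=\sum_k(x_k+x_k^2)e^{-x_k}$,
$$s_n^{-2}\sum_kx_k^2e^{-x_k}I\{x_k>\varepsilon s_n\}\to0\qquad\text{for all }\varepsilon>0 .$$
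Their Remark 4 leaves open the case $E_nF_1(n)/n\to1$. Chang and Grabchak (2023) treat estimators of higher order. Chang, Grabchak and Zhang (2025) note that the available results still miss some uniform populations.

Gao (2013) proved the moderate deviation principle (MDP) for $\xi_n/a(b(n))$, and its self-normalized version, when $\sqrt u\ll a(u)\ll u$. He assumed (1.2), $E_nF_1(n)+E_nF_2(n)\to\infty$ and a strengthened Lindeberg condition. For regularly varying $a$ and $\theta_n=a(b(n))/b(n)$, this condition reads
$$\frac1{b(n)}\sum_kx_k^2e^{-(1-\eta_n)x_k}I\{\theta_nx_k>\varepsilon\}\to0\quad\text{for all }\varepsilon>0\text{ and all sequences }\eta_n\to0.\tag{1.3}$$
To our knowledge, this is the most general MDP available for $\hat Q_n$.

We show that neither (1.2) nor (1.3) is necessary, and we find the exact conditions. Characterizations of this kind are known for i.i.d. sums [Ledoux (1992), Eichelsbacher and Löwe (2003)]; see Merlevède and Peligrad (2008) for independent arrays. We also pass from logarithmic estimates to relative errors. Tail expansions and normal approximations for general sums of functions of multinomial frequencies appear in Ivchenko and Mirakhmedov (1995) and Mirakhmedov (2022, 2026). Those works concern small cell probabilities, and may overlap with our normal approximation for regular populations. Our bounds are uniform over all populations and include the random normalization.

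The main tool is a cumulant bound, obtained from a zero-free disc for the moment generating function. Its proof starts from the formula of Bartlett (1938), as do those of Esty and Gao, and develops Gao's contour shift into a saddle point argument with a complex parameter. Truncation and negative association are used as in Gao (2013) and Ben-Hamou, Boucheron and Ohannessian (2017). For the general route from cumulants to moderate deviations, see Döring and Eichelsbacher (2013).

Section 2 contains the results, an application and examples. The theorems are proved in Section 3. Appendix A states the standard tools, and Appendix B proves the cumulant bound.

## 2. Main results and their applications

### 2.1. Main results

Let $t_n\to\infty$ be a positive sequence. Put $\theta_n=t_n/\sqrt{b(n)}$ and
$$L_n(\varepsilon)=\frac1{b(n)}\sum_{k:\,\theta_nx_k>\varepsilon}x_k^2e^{-x_k},\qquad H_n(\varepsilon,r)=\frac1{t_n^2}\sum_{k:\,\theta_nx_k>\varepsilon}\exp\{-x_k+r\min(\theta_nx_k,t_n^2)\}.$$
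We use three conditions:

- **(C1)** $\theta_n\to0$.
- **(C2)** $L_n(\varepsilon)\to0$ for every $\varepsilon>0$.
- **(C3)** $H_n(1,r)\to0$ for every $r>0$.

We say that a sequence of random variables *satisfies the MDP* if it satisfies the large deviation principle with speed $t_n^2$ and rate function $x^2/2$.

**Theorem 2.1 (Moderate deviation principle).** *For any populations and any $t_n\to\infty$, the sequence $\xi_n/(t_n\sqrt{b(n)})$ satisfies the MDP if and only if (C1), (C2) and (C3) hold. Under (C1), the MDP is also equivalent to the one-sided statement*
$$\lim_{n\to\infty}t_n^{-2}\log P_n\big(\xi_n\le-yt_n\sqrt{b(n)}\big)=-y^2/2\qquad\text{for all }y>0.\tag{2.1}$$

**Theorem 2.2 (Self-normalized moderate deviation principle).** *Assume (C1). Then $\xi_n/(t_n\sqrt{\hat b(n)})$, defined as $0$ when $\hat b(n)=0$, satisfies the MDP if and only if (C2) and (C3) hold.*

**Remark 2.1.** Condition (C1) is the scale assumed by Gao (2013). We do not study the self-normalized statistic outside that scale. Taking $\eta_n=r\theta_n$ shows that (1.3) implies (C2) and (C3). Condition (C2) says that frequent species carry a negligible part of the variance. Condition (C3) says that missing such species is not a cheaper way to produce a deviation.

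For the sharp estimates, define
$$m_j=\sum_kx_k^je^{-x_k},\qquad\rho_n=m_1/n,\qquad B_n=n\rho_n(1-\rho_n)+m_2,$$
$$\Gamma_n=n\rho_n(1-\rho_n)(1-2\rho_n)+3\rho_n(1-2\rho_n)m_2+(3\rho_n-1)m_3 .$$
Let $\ell_n$ be the smallest $\ell\ge2$ with $\sum_kx_k^2e^{-x_k+x_k/\ell}\le3B_n$, and put $\gamma_n=\ell_n/\sqrt{b(n)}$. Lemma 3.1 shows that $B_n=b(n)+O(1)$ and
$$\ell_n\le4\log(16/\rho_n).\tag{2.2}$$
Write $\bar\Phi$ for the standard normal tail.

**Theorem 2.3 (Cramér-type moderate deviations).** *There is an absolute constant $c>0$ such that, if $\gamma_n\le c$ and $0\le t\le c/\gamma_n$, then*
$$\log\frac{P_n(\pm\xi_n\ge t\sqrt{b(n)})}{\bar\Phi(t)}=\pm\frac{\Gamma_nt^3}{6b(n)^{3/2}}+O\big(\gamma_n^2t^4+\gamma_n(1+t)\big),\tag{2.3}$$
$$\log\frac{P_n(\pm\xi_n\ge t\sqrt{\hat b(n)})}{\bar\Phi(t)}=O\big(\gamma_n(1+t^3)\big).\tag{2.4}$$
*Here $\Gamma_n=O(\ell_nb(n))$, and all implied constants are absolute. Both estimates also hold with strict inequalities in the events.*

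By (2.2), estimate (2.3) gives (2.1) under the hypothesis of the following corollary.

**Corollary 2.1.** *If $t_n\log(e/\rho_n)=o(\sqrt{b(n)})$, then both MDPs hold. In particular, if $\liminf_nE_nF_1(n)/n>0$, they hold whenever $1\ll t_n\ll\sqrt{b(n)}$.*

Finally, we remove (1.2) from the theorem of Zhang and Zhang.

**Theorem 2.4 (Asymptotic normality).** *For any populations, (1.1) holds if and only if $b(n)\to\infty$ and*
$$\frac1{b(n)}\sum_kx_k^2e^{-x_k}I\{x_k>\varepsilon\sqrt{b(n)}\}\to0\qquad\text{for all }\varepsilon>0.\tag{2.5}$$
*If $E_nF_1(n)/n\to1$, then $b(n)\to\infty$ alone is necessary and sufficient.*

### 2.2. Application to confidence intervals

Let $\bar\Phi(z)=\alpha/2$, and let $J_n$ be the closed interval with endpoints $\hat Q_n\pm z\sqrt{\hat b(n)}/n$. If $\gamma_n\le c$ and $z\le c/\gamma_n$, then (2.4) gives
$$P_n(Q_n\notin J_n)=\alpha\exp\{O(\gamma_n(1+z^3))\}.$$
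Now let $\alpha=\alpha_n\to0$. The error probability is $(1+o(1))\alpha_n$ as long as $\log(1/\alpha_n)=o(\gamma_n^{-2/3})$. By Theorem 2.2, it is $\alpha_n^{1+o(1)}$ whenever (C1)–(C3) hold with $t_n=z$.

### 2.3. Examples

**Uniform populations.** Take $K$ equally likely species and put $x=n/K$. Then $\rho_n=e^{-x}$, $B_n=ne^{-x}(1-e^{-x}+x)$ and $\ell_n\asymp1+x$. The MDP holds exactly when $t_n(1+x)=o(\sqrt{b(n)})$. Sufficiency is Corollary 2.1. Conversely, if (C1) holds but $\theta_nx\not\to0$, then along a subsequence $x\to\infty$ and $m_2\sim b(n)$, so (C2) fails.

For $K=\lfloor n^\nu\rfloor$ with $\nu>1$, the case raised by Chang, Grabchak and Zhang (2025), we have $b(n)\sim2n^{2-\nu}$. Thus (1.1) holds exactly when $\nu<2$. The MDP then holds for $1\ll t_n\ll n^{1-\nu/2}$, although (1.2) fails.

Suppose that $\gamma_n\to0$. Then $\Gamma_n\sim-2b(n)$ if $x\to0$, and $\Gamma_n\sim-xb(n)$ if $x\to\infty$. In both cases (2.3) has exact order $\gamma_nt^3$ for $1\ll t\ll1/\gamma_n$. So the range $t=o(\gamma_n^{-1/3})$ in which it gives relative error $o(1)$ cannot be enlarged.

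**Populations with two levels.** Let $y=\frac12\log n$. Take $N_0$ species with $x_k=1$, $N_1$ species with $x_k=y$, and one species carrying the remaining mass.

First let $N_0=\lfloor y^2\rfloor$ and $N_1=\lfloor e^{y-\sqrt y}\rfloor$. Then $b(n)\asymp y^2$, and (1.2) holds. For $1\ll t_n\ll y$ we have $\theta_ny\asymp t_n$, condition (C2) holds, and
$$H_n(1,r)=t_n^{-2}\exp\{-\sqrt y+r\theta_ny+o(1)\}+o(1).$$
Hence the MDP holds exactly when $t_n=o(\sqrt y)$. Condition (1.3) fails on every moderate scale, as the choice $\eta_n=2/\sqrt y$ shows.

Next let $N_0=\lfloor y\rfloor$, $N_1=\lfloor e^y/y\rfloor$ and $t_n^2=o(\log y)$. Then (C1) and (C3) hold, while (C2) fails. Thus neither (C2) nor (C3) can be omitted.

## 3. Proofs of main results

We usually suppress $n$, and discard species of probability zero. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\kappa_j$ denotes the $j$th cumulant. Put $V=\sum_k\min(x_k,x_k^2)$. When a sequence $t=t_n$ is given, put $a=t\sqrt b$, so that $a=\theta b=t^2/\theta$.

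The proof of Theorem 2.1 splits the species at $x_k=\varepsilon/\theta$. Cumulants control the rare species. Conditions (C2) and (C3) turn out to be exactly what makes the others negligible.

### 3.1. Moment and cumulant estimates

**Lemma 3.1.** *For $n\ge3$, inequality (2.2) and the following hold.*

1. *$|EF_1-m_1|+|2EF_2-m_2|+|b-B|\le C$. Also $B\le n$ and $m_2,m_3\le V$.*
2. *$n(1-\rho)\le V\le2n(1-\rho)$. Hence $m_1\le2B$ if $\rho\le1/2$, and $V\le4B$ if $\rho>1/2$.*
3. *$V/3\le n-EF_1\le V$ and $b\le2(n-EF_1)$.*

*Proof.* Let $x=np$ and $j\in\{1,2\}$. From $0\le e^{-mp}-(1-p)^m\le mp^2e^{-(m-1)p}$ we get
$$|(1-p)^{n-j}-e^{-x}|\le C(x+x^2)e^{-x}/n .$$
Multiplying by $x^j$ and using $\sum x_k=n$ gives the approximations in (1). The other claims in (1) follow from $xe^{-x}\le1/e$ and $x^2e^{-x}\le1$.

For (2) and (3), use $n(1-\rho)=\sum x_k(1-e^{-x_k})$, $n-EF_1=\sum x_k(1-(1-p_k)^{n-1})$ and $2F_2\le n-F_1$.

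For (2.2), take $\ell=4\log(16/\rho)$ in the sum defining $\ell_n$. The terms with $x_k\le\ell$ contribute at most $eB$. The others contribute at most $\sum_{x_k>\ell}x_k^2e^{-x_k/2}\le2Ve^{-\ell/4}\le B/4$. ∎

**Lemma 3.2.** *For $j=1,2$ and $0\le y\le B$,*
$$\operatorname{Var}F_j\le CB,\qquad P(|F_j-EF_j|\ge y)\le2e^{-cy^2/B}.$$

*Proof.* Let $K_j=\sum_kI\{X_k\ge j\}$, so that $F_j=K_j-K_{j+1}$. By the Cauchy–Schwarz and Chernoff inequalities, it suffices to show that
$$\log Ee^{s(K_j-EK_j)}\le Cs^2B\qquad(|s|\le1/2,\ j=1,2,3).$$
With $q_k=P(X_k\ge j)$, inequality (A.1) bounds the left side by $s^2\sum q_k(1-q_k)$. We have $q_k\le\min(1,x_k^j)$ and $1-q_k\le C(1+x_k)^{j-1}e^{-x_k}$. So this sum is at most $Cm_2$ for $j=2,3$, and at most $Cm_1$ for $j=1$.

Only the case $j=1$, $\rho>1/2$ remains. Apply (A.1) to $n-K_1=\sum_kf(X_k)$, where $f(i)=(i-1)_+$. It is enough to prove
$$\log Ee^{s(f(X_k)-Ef(X_k))}\le Cs^2\min(x_k,x_k^2),$$
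because $V\le4B$. For $x_k\le1$, this follows from Taylor's formula and $Ef(X_k)^2e^{f(X_k)}\le\sum_{i\ge2}i^2e^ix_k^i/i!\le Cx_k^2$. For $x_k>1$, write $f(X_k)=X_k-1+\delta_{k0}$, and apply the Cauchy–Schwarz inequality with the binomial and Bernoulli generating functions. ∎

The next lemma is the central estimate. It is proved in Appendix B.

**Lemma 3.3.** *There is an absolute $c_0>0$ with the following property. Let $2\le\ell\le c_0\sqrt n$, and let $A\supset\{k:x_k\le1\}$ satisfy $\sum_{k\in A}x_k^2e^{-x_k+x_k/\ell}\le3B$. For real $\beta_1,\beta_2$ with $|\beta_1|,|\beta_2|\le1/\ell$, put*
$$W=\sum_{k\in A}\big(\delta_{k1}-x_k\delta_{k0}+\beta_1\delta_{k1}+\beta_2\delta_{k2}\big).$$
*Then*
$$|\kappa_j(W)|\le j!\,(C\ell)^{j-2}(B+\ell^2),\qquad j\ge3.\tag{3.1}$$
*If $\beta_1=\beta_2=0$, then $|EW|\le C\ell$ and $|\operatorname{Var}W-B_A|\le C\ell^2$, where*
$$B_A=\sum_{k\in A}(x_k+x_k^2)e^{-x_k}-\frac1n\Big(\sum_{k\in A}x_ke^{-x_k}\Big)^2 .$$
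*If moreover $A$ contains all species, then $W=\xi$, $B_A=B$, $|\Gamma|\le C\ell B$ and*
$$|\kappa_3(\xi)-\Gamma|\le C\ell^3\big(B/n+\ell/\sqrt n\big).\tag{3.2}$$

### 3.2. The proof of Theorem 2.1: Sufficiency

Assume (C1). Then $b\to\infty$, $B\sim b$ and $a/t^2\to\infty$. Let $\varepsilon\in(0,1]$, possibly depending on $n$, satisfy $\varepsilon/\theta\to\infty$. Write $\xi=S_\varepsilon+N_\varepsilon-M_\varepsilon$, where
$$S_\varepsilon=\sum_{\theta x_k\le\varepsilon}(\delta_{k1}-x_k\delta_{k0}),\qquad N_\varepsilon=\sum_{\theta x_k>\varepsilon}\delta_{k1},\qquad M_\varepsilon=\sum_{\theta x_k>\varepsilon}x_k\delta_{k0}.$$
Also put
$$\tau_\varepsilon=\sum_{\theta x_k>\varepsilon}x_ke^{-x_k}\le\theta B/\varepsilon .$$

Lemma 3.3 applies to $S_\varepsilon$ with $\ell=\varepsilon/\theta$ and $A=\{k:x_k\le\ell\}$, since $em_2\le3B$ and $\ell^2=o(b)$. Expanding the square in $B_A$ gives $|B_A-B+bL_n(\varepsilon)|\le\tau_\varepsilon=o(b)$. Moreover, $\theta\,ES_\varepsilon=O(1)$. Summing the cumulant series, we obtain, for fixed $r$ with $|r|\le c/\varepsilon$,
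$$t^{-2}\log Ee^{r\theta S_\varepsilon}=\tfrac12r^2(1-L_n(\varepsilon))+O(\varepsilon|r|^3)+o(1).\tag{3.3}$$
For $x_k\ge1$ we have $\delta_{k1}\le I\{X_k\le1\}$ and $P(X_k\le1)\le4x_ke^{-x_k}$. Thus (A.1) gives
$$P(N_\varepsilon\ge y)\le\exp(-y+7\tau_\varepsilon).\tag{3.4}$$

**Lemma 3.4.** *Assume (C1) and*
$$H_n(\varepsilon,r)\to0\qquad\text{for all fixed }\varepsilon\in(0,1],\ r>0.\tag{3.5}$$
*Let $\varepsilon_n\to0$ so slowly that $\varepsilon_n/\theta\to\infty$ and $H_n(\varepsilon_n,1/\varepsilon_n)\to0$. Along any subsequence on which $L_n(\varepsilon_n)\to L$, the variables $\xi/a$ satisfy the large deviation principle with speed $t^2$ and rate function $x^2/(2(1-L))$. For $L=1$, this rate is understood to be $0$ at the origin and infinite elsewhere.*

*Proof.* Note that $L\in[0,1]$, because $m_2\le B$. By (3.3) and the Gärtner–Ellis theorem, the conclusion holds for $S_{\varepsilon_n}/a$. We show that the other two terms are exponentially negligible. Fix $\delta\in(0,1)$.

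Put $Z=\sum_{\theta x_k>\varepsilon_n}\min(\theta x_k,t^2)\delta_{k0}$. If $M_{\varepsilon_n}\ge\delta a$, then $Z\ge\delta t^2$. By (A.1), $Ee^{rZ}\le\exp\{t^2H_n(\varepsilon_n,r)\}=e^{o(t^2)}$ for every $r>0$. Hence $t^{-2}\log P(M_{\varepsilon_n}\ge\delta a)\to-\infty$.

Splitting the sum at $\theta x_k=K$ gives $\tau_{\varepsilon_n}\le KaH_n(\varepsilon_n,0)+\theta B/K$ for every $K>0$. Therefore $\tau_{\varepsilon_n}=o(a)$. Since $a/t^2\to\infty$, (3.4) gives $t^{-2}\log P(N_{\varepsilon_n}\ge\delta a)\to-\infty$. ∎

Now assume (C1)–(C3). Since
$$H_n(\varepsilon,r)\le H_n(1,r)+e^r\varepsilon^{-2}L_n(\varepsilon),$$
condition (3.5) holds. Choose $\varepsilon_n\to0$ so slowly that also $L_n(\varepsilon_n)\to0$. Lemma 3.4 then gives the MDP, and the MDP implies (2.1). ∎

### 3.3. The proof of Theorem 2.1: Necessity of (C2) and (C3)

We first show that a failure of (3.5) produces a tail heavier than the Gaussian one.

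**Lemma 3.5.** *Assume (C1). Suppose that $H_n(\varepsilon,r)\ge\delta>0$ along a subsequence, for fixed $\varepsilon\in(0,1]$ and $r>0$. Then there is $K<\infty$ such that, along this subsequence,*
$$\liminf t^{-2}\log P(M_\varepsilon\ge ya)\ge-Ky\log y\qquad\text{for every }y\ge2 .$$

*Proof.* Put $T(w)=\sum_{\theta x_k>w}e^{-x_k}$. Grouping the species gives
$$\delta t^2\le\sum_{1\le j\le t^2/\varepsilon}e^{2rj\varepsilon}\,T(j\varepsilon).$$
Choose a constant $r'>2r$ with $\sum_{j\ge1}e^{(2r-r')j\varepsilon}<\delta$. Then there is $w=w_n\in[\varepsilon,t^2]$ with $T(w)\ge t^2e^{-r'w}$.

We next discard very frequent species. Define $J$ by $n=t^2J^4$. Then $J\to\infty$, since $b\le Cn$. With $J'=\max(J,w/\theta)$ and $n$ large,
$$\sum_{x_k>J'}e^{-x_k}\le ne^{-J'}\le t^2e^{-J'/2}\le t^2e^{-w/(2\theta)}\le\tfrac12t^2e^{-r'w}.$$
Consequently $D=\{k:w/\theta<x_k\le J\}$ satisfies $\sum_{k\in D}e^{-x_k}\ge\frac12t^2e^{-r'w}$.

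Fix $y\ge2$, and put
$$m=\lceil yt^2/w\rceil\le2yt^2/w,\qquad\lambda=\frac{t^2e^{-r'w}}{4m}\ge\frac{\varepsilon e^{-r'w}}{8y}.$$
For large $n$, each $k\in D$ has $e^{-x_k}\le e^{-w/\theta}\le\lambda$. We can therefore choose greedily $m$ disjoint sets $D_i\subset D$ with $\lambda_i=\sum_{k\in D_i}e^{-x_k}\in[\lambda,2\lambda]$. Let
$$U=\prod_{i=1}^m\sum_{k\in D_i}\delta_{k0}.$$

Choose one species from each $D_i$, and let $s$ be the sum of their $x_k$. Then $s\le mJ=o(n)$ and $s^2/n\le m^2/(t^2J^2)=o(t^2)$. All these species are unseen with probability $(1-s/n)^n\ge e^{-s-s^2/n}$. It follows that $EU\ge e^{-o(t^2)}\prod_i\lambda_i$.

Any set of species is unseen with probability at most the product of its $e^{-x_k}$. Hence $EU^2\le\prod_i(\lambda_i+\lambda_i^2)$, and
$$P(U>0)\ge\frac{(EU)^2}{EU^2}\ge e^{-o(t^2)}(1+1/\lambda)^{-m}.$$
Here $m\log(1+1/\lambda)\le2yt^2\{r'+\varepsilon^{-1}\log(9y/\varepsilon)\}$. Finally, $U>0$ implies $M_\varepsilon\ge mw/\theta\ge ya$. ∎

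Assume (C1) and (2.1). Fix $\varepsilon\in(0,1]$. Take a large $y$ with $\varepsilon'=y^{-1/2}\le\varepsilon$. Since $M_\varepsilon\le M_{\varepsilon'}=S_{\varepsilon'}+N_{\varepsilon'}-\xi$,
$$P(M_\varepsilon\ge3ya)\le P(\xi\le-ya)+P(S_{\varepsilon'}\ge ya)+P(N_{\varepsilon'}\ge ya).$$
The first term is $\exp\{-(y^2/2+o(1))t^2\}$. By (3.3) with $r=c\sqrt y$, the second is at most $\exp\{-(cy^{3/2}-Cy)t^2\}$ for large $n$. By (3.4), the third is at most $\exp\{-(y-14\sqrt y)a\}$. Thus, for all large $y$,
$$\limsup t^{-2}\log P(M_\varepsilon\ge3ya)\le-cy^{3/2}.$$
This is incompatible with the conclusion of Lemma 3.5. So (3.5) holds, and in particular (C3) holds.

Now Lemma 3.4 applies, and (2.1) forces every subsequential limit of $L_n(\varepsilon_n)$ to be zero. Since $L_n(\varepsilon)\le L_n(\varepsilon_n)$ eventually, (C2) follows. ∎

### 3.4. The proof of Theorem 2.1: Necessity of (C1)

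Suppose that the MDP holds and that $\theta\ge\theta_0>0$ along a subsequence. Then
$$b\le a/\theta_0,\qquad a\le t^2/\theta_0.\tag{3.6}$$
Also $a=o(n)$, because $|\xi|\le n$ while the rate function is finite everywhere. Passing to a further subsequence, we are in one of two cases.

**Case I: $EF_1\le n/2$.** Here $EF_1\le2b$. Let $D$ be a set of species with $x(D):=\sum_{k\in D}x_k\le n/2$. Conditioning on $D$ being unseen multiplies the other species probabilities by a factor in $[1,2]$. The conditional mean of $F_1$ is therefore at most $4b$, and
$$P(F_1\le8b,\ D\text{ unseen})\ge\tfrac12(1-x(D)/n)^n\ge\tfrac12e^{-2x(D)}.\tag{3.7}$$
On this event, $\xi\le8b-x(D)$.

Choose $y_0>8/\theta_0$ such that $(y-8/\theta_0)^2/2>2y/\theta_0$ for all $y\ge y_0$, and fix $M\ge2y_0$. For large $n$, no set $D$ has $x(D)\in[y_0a,Ma]$. Otherwise $x(D)/a\to y\in[y_0,M]$ along a subsequence, and (3.6) and (3.7) contradict the MDP.

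Call a species *heavy* if $x_k>Ma$. Every other species has $x_k<y_0a$, so their partial sums cannot jump over the excluded interval. Their $x_k$ therefore sum to at most $y_0a$. Thus $\xi\le-2y_0a$ requires an unseen heavy species, and for large $n$
$$\lambda:=\sum_{k\text{ heavy}}(1-p_k)^n\ge e^{-3y_0^2t^2}.$$

Suppose first that there are at least two heavy species. Those with $p_k\le1/2$ contribute a part $\lambda'\ge\lambda/2$ of this sum. Let $U$ be the number of them that are unseen, multiplied by $I\{F_1\le8b\}$. Then $EU\ge\lambda'/2$ by (3.7), and $EU^2\le\lambda'+\lambda'^2$. Hence $P(\xi\le8b-Ma)\ge c\min(\lambda,1)$.

Suppose next that there is only one heavy species, of probability $1-q$. Then $nq\le y_0a=o(n)$ and $\lambda=q^n$. With probability $q^{n-1}$, the first $n-1$ draws avoid it. If they contain at most $n/2$ singletons and the last draw also avoids it, then $\xi\le-n/4$. If they contain more than $n/2$ singletons and the last draw is the heavy species, then $\xi\ge n/4$. Hence $P(|\xi|\ge n/4)\ge\lambda$.

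In both situations, $P(|\xi|\ge(M-8/\theta_0)a)\ge ce^{-3y_0^2t^2}$. For large $M$, this contradicts the MDP.

**Case II: $EF_1>n/2$.** Lemma 3.1 gives $V/6\le b\le2V$. Let $Z$ be the sum of $x_k$ over the species found in the first $\lceil n/2\rceil$ draws. Then $V/3\le EZ\le V$. By negative correlation, $\operatorname{Var}Z\le\sum x_k^2e^{-x_k/2}\le V$. The Paley–Zygmund and Chebyshev inequalities give
$$P\big(V/6\le Z\le C(V+1)\big)\ge\frac V{8(V+9)}.$$

Condition on a first half in this event, so that $Z=o(n)$. Let $N$ count the remaining $\lfloor n/2\rfloor$ draws that fall on species found in the first half. It is binomial with success probability $Z/n$. For $1\le m\le\lfloor n/2\rfloor$,
$$P(N=m\mid\text{first half})\ge\Big(\frac V{18m}\Big)^me^{-C(V+1)}.$$
Let $Z'$ be the sum of $x_k$ over the newly found species. Given also $N=m$, its mean is at most $V$, so $Z'\le2V$ with conditional probability at least $1/2$. Moreover,
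$$\xi=Z+Z'-(n-F_1)\le Z+Z'-N .$$

Take $m=\lceil y(a+1)\rceil$ with $y$ large and fixed. By (3.6), $C(V+1)\le m/2$, and the preceding bounds give
$$P(\xi\le-ya/2)\ge(cV/m)^{m+1}\ge\exp\Big\{-Cy(a+1)\log\frac{Cy(a+1)}b\Big\}.$$
If $a\ge1$, use $a=t^2/\theta$ and $a/b=\theta\ge\theta_0$. If $a<1$, use
$$e^{-t^2}\le P(\xi<0)\le P(F_1<n)\le n-EF_1\le2b .$$
Either way, $P(\xi\le-ya/2)\ge\exp(-Kt^2y\log y)$, with $K$ depending only on $\theta_0$. For large $y$, this contradicts the MDP. Theorem 2.1 is proved. ∎

### 3.5. Proofs of Theorems 2.2 and 2.3

Put $\mu_j=EF_j$ and $\Delta=(1-2\mu_1/n)(F_1-\mu_1)+2(F_2-\mu_2)$. Then
$$\hat b-b=\Delta-(F_1-\mu_1)^2/n,\qquad|\hat b-b|\le2|F_1-\mu_1|+2|F_2-\mu_2|.\tag{3.8}$$

*Proof of Theorem 2.2.* Fix $\delta\in(0,1/2)$. By (3.8) and Lemma 3.2, $P(|\hat b/b-1|>\delta)\le4e^{-c\delta^2b}$ for large $n$, and $b/t^2\to\infty$. So if either normalized sequence satisfies the MDP, their difference $d_n$ satisfies
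$$\limsup t^{-2}\log P(|d_n|>\varepsilon)\le-c\varepsilon^2/\delta^2 .$$
Letting $\delta\to0$ shows that the sequences are exponentially equivalent. The result follows from Theorem 2.1. ∎

*Proof of Theorem 2.3.* For small $c$, the hypothesis $\gamma\le c$ makes $b$ large, $B\asymp b$ and $\ell_n\le c_0\sqrt n$. Apply Lemma 3.3 with all species and $\ell=\ell_n$. It gives
$$E\xi=O(\ell),\qquad\operatorname{Var}\xi=b(1+O(\gamma^2)),\qquad\kappa_3(\xi)=\Gamma+O(\ell^3).$$
By (3.1), the standardized versions of $\pm\xi$ satisfy Lemma A.1 with $d=C\gamma$. Standardization replaces the threshold $t$ by $t+O(\gamma)$, which changes $\log\bar\Phi(t)$ by $O(\gamma(1+t))$. It changes the cubic term by $O(\gamma^3t^3+\gamma^2(1+t)^2)=O(\gamma(1+t))$. This proves (2.3).

For (2.4), put $y=C_1\sqrt{b(t^2+\log b)}$ and $\Omega=\{|F_j-\mu_j|\le y,\ j=1,2\}$. By Lemma 3.2, we can choose the absolute constant $C_1$, and then decrease $c$, so that $y\le b/8$ and
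$$P(\Omega^c)\le4b^{-2}e^{-2t^2}.$$
On $\Omega$, (3.8) gives $\sqrt{\hat b}=\sqrt b+\Delta/(2\sqrt b)+O(y^2b^{-3/2})$. Define
$$U=\pm\xi-\frac{t\Delta}{2\sqrt b},\qquad\eta=\frac{C(t^2+\log b)}b .$$
Within $\Omega$, the event in (2.4) and its strict version both contain $\{U>t\sqrt b(1+\eta)\}$, and both are contained in $\{U\ge t\sqrt b(1-\eta)\}$.

Up to a sign and an additive constant, $U$ is a statistic $W$ of Lemma 3.3 with $|\beta_j|\le t/\sqrt b\le1/\ell$. Its mean is $O(\ell)$. Since $\operatorname{Var}\Delta\le Cb$, its standard deviation is $\sqrt b\,(1+O(\gamma^2+t/\sqrt b))$. After standardization, both thresholds are therefore $t+O(\gamma(1+t^2))$. By Lemma A.1, both events for $U$ have probability
$$\bar\Phi(t)\exp\{O(\gamma(1+t^3))\}.$$
For small $c$, this is at least a constant multiple of $e^{-2t^2}$. Thus $\Omega^c$ contributes a relative error $O(b^{-2})$, and (2.4) follows. ∎

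### 3.6. Proof of Theorem 2.4

By passing to subsequences, assume that $EF_1/n\to c_1$. If $c_1<1$, then $b\asymp EF_1+EF_2$, and $b\asymp s_n^2$ whenever $b\to\infty$. The assertion is then the theorem of Zhang and Zhang stated in Section 1.

Let $c_1=1$. Then $\rho\to1$, and $\ell_n=O(1)$ by (2.2). If $b\to\infty$, Theorem 2.3 gives (1.1), and $m_3\le V\le4B$ gives (2.5).

It remains to rule out (1.1) when $b\to b_0<\infty$. If $b_0=0$, then $n-EF_1\to0$, so $P(\xi\ge0)\ge P(F_1=n)\to1$.

Suppose that $b_0>0$ and (1.1) holds. By Lemma 3.3, the fourth moments of $\xi$ are bounded, so $\kappa_3(\xi)\to0$. On the other hand, $n(1-\rho)$, $m_2$ and $m_3$ are bounded. Thus (3.2) gives
$$\kappa_3(\xi)=-\sum_kx_ke^{-x_k}\big(e^{x_k}-1+3x_k-2x_k^2\big)+o(1).$$
For $x\ge0$,
$$\tfrac{19}{20}(e^x-1)+3x-2x^2\ge x\,(3.95-1.525x+0.158x^2)\ge0 .$$
Hence $\kappa_3(\xi)\le-n(1-\rho)/20+o(1)\le-b_0/80+o(1)$, by Lemma 3.1. This is a contradiction. ∎

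## Appendix A: Tools from large deviations

Real random variables $Z_n$ satisfy the large deviation principle with speed $t_n^2$ and rate function $I$ if, for open $G$ and closed $F$,
$$\liminf t_n^{-2}\log P_n(Z_n\in G)\ge-\inf_GI,\qquad\limsup t_n^{-2}\log P_n(Z_n\in F)\le-\inf_FI .$$
We use two facts from Dembo and Zeitouni (1998), Theorems 2.3.6 and 4.2.13.

- If $t_n^{-2}\log E_ne^{rt_n^2Z_n}\to\sigma^2r^2/2$ for all real $r$, then the principle holds with $I(x)=x^2/(2\sigma^2)$. This is a case of the Gärtner–Ellis theorem.
- A principle with such a rate function passes from $Z_n$ to $Z_n'$ if $t_n^{-2}\log P_n(|Z_n-Z_n'|>\delta)\to-\infty$ for all $\delta>0$.

Multinomial frequencies are negatively associated [Joag-Dev and Proschan (1983), Dubhashi and Ranjan (1998)]. Thus, if the functions $f_k$ are all nondecreasing or all nonincreasing, then for real $s$
$$E\exp\Big\{s\sum_kf_k(X_k)\Big\}\le\prod_kEe^{sf_k(X_k)}.\tag{A.1}$$
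For the bounded infinite sums used above, this follows from the finite case by dominated convergence.

The next result is Lemma 2.3 of Saulis and Statulevičius (1991), with the Cramér series truncated after its first term. See also Döring, Jansen and Schubert (2022).

**Lemma A.1.** *There is an absolute $c>0$ with the following property. Suppose that $EZ=0$, $EZ^2=1$ and $|\kappa_j(Z)|\le j!\,d^{j-2}$ for all $j\ge3$, where $0<d\le c$. Then, for $-1\le t\le c/d$,*
$$\log\frac{P(Z\ge t)}{\bar\Phi(t)}=\frac{\kappa_3(Z)t^3}6+O\big(d^2t^4+d(1+|t|)\big),$$
*with an absolute implied constant. The same holds for $P(Z>t)$.*

The cited statement covers $t\ge0$. The range $-1\le t<0$ follows by applying it to $-Z$, and the version with strict inequality follows by continuity.

## Appendix B: Proof of Lemma 3.3

**Step 1: An integral formula.** Let $Y_k$ be independent Poisson variables with means $x_k$. Put $N=\sum Y_k$, and let $\tilde W$ be $W$ evaluated at $(Y_k)$. Given $N=n$, the vector $(Y_k)$ has the law of $(X_k)$.

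Set $\sigma=I\{\rho>1/2\}$ and $\alpha=1+\beta_1$. For complex $s,w$, write $v=w-\sigma\alpha s$ and $z=e^v$. The shift by $\sigma\alpha s$ captures the cancellation that occurs when most observations are singletons. The function
$$G(s,w)=E\exp\{s(\tilde W-\sigma\beta_1n)+v(N-n)\}$$
is entire. By independence, $G=\prod_kG_k$, where
$$G_k=\exp\{x_k(z-1-v-\sigma\beta_1s)\}\,(1+e^{-x_kz}f_k),$$
$$f_k=I\{k\in A\}\Big[e^{-sx_k}-1+(e^{\alpha s}-1)x_kz+\tfrac12(e^{\beta_2s}-1)x_k^2z^2\Big].$$
Fourier inversion gives, for every complex $w$,
$$M(s):=Ee^{s(W-\sigma\beta_1n)}=\frac1{2\pi P(N=n)}\int_{-\pi}^{\pi}G(s,w+iu)\,du.\tag{B.1}$$
For $|s|\le1$ and $|z|\le2$, Taylor's formula gives
$$|f_k|\le C|s|\,(|z-1|+|s|+1/\ell)\,(x_k+x_k^2)e^{|s|x_k}.\tag{B.2}$$

**Step 2: A bound for the logarithm.** Put $R=r/\ell$, where $r\le1/8$ is a small absolute constant. Let $|s|,|w|\le R$. Then $|z-1|+|s|\le1/\ell$, and (B.2) gives
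$$|e^{-x_kz}f_k|\le\frac{C|s|}\ell(x_k+x_k^2)e^{-x_k+x_k/\ell}.\tag{B.3}$$
Since $\ell\ge2$, we can fix $r$ so that this is at most $1/2$. Thus $G=e^\Psi$, where
$$\Psi(s,w)=n(e^w-1-w)+h(s,w),\qquad h=\sum_kh_k,$$
$$h_k=x_k(z-e^w+\sigma s)+\log(1+e^{-x_kz}f_k).$$
We claim that $h$ is analytic and
$$|h(s,w)|\le CB|s|/\ell\qquad(|s|,|w|\le R).\tag{B.4}$$

If $\sigma=0$, then $z=e^w$. The claim follows by summing (B.3) over $A$, using $m_1\le2B$ and the hypothesis on $A$.

If $\sigma=1$, put $d=z-e^w+s=e^w(e^{-\alpha s}-1)+s=O(|s|/\ell)$. For $x_k>1$, (B.3) gives $h_k=O(|s|x_k/\ell)$. For $x_k\le1$ we have $k\in A$, and the identity $ze^{\alpha s}=e^w$ gives
$$f_k=-x_kd+O(|s|x_k^2/\ell).$$
The linear terms in $h_k$ cancel, leaving $h_k=O(|s|x_k^2/\ell)$. Now $V\le4B$ proves (B.4). In both cases the series converges uniformly, so $h$ is analytic.

**Step 3: The saddle point.** Let $|s|\le\varepsilon R$, where $\varepsilon$ is a small absolute constant. Until $\varepsilon$ is fixed in Step 4, constants do not depend on it. For $|w|\le R/2$, Cauchy's estimates give
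$$|\partial_wh|\le CB|s|,\qquad|\partial_w^2h|\le CB\ell|s|.$$
Recall that $B\le n$. By Rouché's theorem, $\partial_w\Psi=n(e^w-1)+\partial_wh$ has exactly one zero $w_*(s)$ in $|w|<R/4$. This zero is simple, hence analytic in $s$, and $|w_*|\le CB|s|/n$. Therefore $\Lambda(s)=\Psi(s,w_*(s))$ is analytic, and
$$|\Lambda(s)|\le CB|s|/\ell.\tag{B.5}$$

For $|u|\le R/4$, Taylor's formula gives
$$\Psi(s,w_*+iu)-\Lambda(s)=-\tfrac12nu^2(1+\eta(u)),\qquad|\eta(u)|\le C(|u|+B\ell|s|/n).$$
Also $|\eta(u)|\le R+C\varepsilon\le1/2$. We have
$$|e^{-nu^2(1+\eta)/2}-e^{-nu^2/2}|\le\tfrac12nu^2|\eta|e^{-nu^2/4},$$
and so
$$\int_{|u|\le R/4}G(s,w_*+iu)\,du=\sqrt{\frac{2\pi}n}\,e^{\Lambda(s)}\Big\{1+O\Big(\frac1{\sqrt n}+\frac{B\ell|s|}n+e^{-cn/\ell^2}\Big)\Big\}.\tag{B.6}$$

**Step 4: The rest of the contour.** Let $R/4\le|u|\le\pi$ and $w=w_*+iu$. Then $|s|+|v-iu|\le C\varepsilon|u|$ and $1/\ell\le C|u|$. For small $\varepsilon$, it follows that
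$$|z|-1-\operatorname{Re}v+|s|/\ell\le C\varepsilon u^2,\qquad|z|-\operatorname{Re}z\ge u^2/20,\qquad|z|-|s|\ge3/4 .$$
By (B.2), $e^{-x_k|z|}|f_k|\le C\varepsilon u^2x_ke^{-x_k/2}$. Since $u^2/20\le1/2$,
$$|G_k|\le e^{C\varepsilon u^2x_k}\big(e^{-x_ku^2/20}+C\varepsilon u^2x_ke^{-x_k/2}\big)\le e^{-x_ku^2/40}.$$
Moreover, (B.5) gives $|\Lambda(s)|\le C\varepsilon nu^2$. Hence $|Ge^{-\Lambda}|\le e^{-nu^2/50}$, and this part of the integral is absorbed by the last error term in (B.6).

Stirling's formula gives $2\pi P(N=n)=\sqrt{2\pi/n}\,(1+O(1/n))$. Substituting in (B.1), we obtain
$$M(s)=e^{\Lambda(s)}(1+\mathcal E(s)),\qquad|\mathcal E(s)|\le C\big(B\ell|s|/n+\ell/\sqrt n\big).$$
Fix $\varepsilon$ and $c_0$ so small that $|\mathcal E|\le1/2$. Then $M$ has no zero in $|s|\le\varepsilon R$, and $\log M=\Lambda+\log(1+\mathcal E)$ there.

**Step 5: The cumulants.** Cauchy's estimates and (B.5) give, for $j\ge1$,
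$$|\Lambda^{(j)}(0)|\le j!\,(C\ell)^jB/\ell^2,$$
$$|\kappa_j(W-\sigma\beta_1n)-\Lambda^{(j)}(0)|\le j!\,(C\ell)^j\big(B/n+\ell/\sqrt n\big).\tag{B.7}$$
These imply (3.1).

Now let $\beta_1=\beta_2=0$. Then $\Lambda(s)$ is the critical value in $v$ of $\log Ee^{s\tilde W+v(N-n)}$. As $s\to0$ with $n$ fixed, the critical point is $-\rho_As+O(s^2)$, where $\rho_A=\operatorname{Cov}(\tilde W,N)/n$. By stationarity,
$$\Lambda(s)=\log E\exp\{s(\tilde W-\rho_A(N-n))\}+O(s^4).$$
So the first three derivatives of $\Lambda$ at zero are the cumulants of $\tilde W-\rho_A(N-n)$.

To compute them, let $Y$ be Poisson with mean $x$, and put $g=I\{Y=1\}-xI\{Y=0\}$ and $\bar Y=Y-x$. Then $Eg=0$, $E\bar Y^2=E\bar Y^3=x$, and
$$Eg^2=(x+x^2)e^{-x},\qquad Eg\bar Y=xe^{-x},\qquad Eg^3=(x-x^3)e^{-x},$$
$$Eg^2\bar Y=(x-x^2-x^3)e^{-x},\qquad Eg\bar Y^2=(x-2x^2)e^{-x}.$$
Summing over species gives $\Lambda'(0)=0$ and $\Lambda''(0)=B_A$. When $A$ contains all species, $\rho_A=\rho$ and
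$$\Lambda'''(0)=m_1-m_3-3\rho(m_1-m_2-m_3)+3\rho^2(m_1-2m_2)-n\rho^3=\Gamma .$$
The remaining assertions follow from (B.7) and the estimate preceding it. ∎
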